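# A case-free proof of the Harish-Chandra theorem for quantum symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Letzter proved that the Harish-Chandra map of a quantum symmetric pair sends the centralizer of the coideal subalgebra onto the dotted invariants of the restricted Weyl group, and she constructed a distinguished basis of the image. Her proof occupies two papers and depends on the classification of symmetric pairs. We give a short uniform proof of both results. It rests on four formal properties of the L-operators attached to spherical functionals.

## 1. The theorem

### Notation

Let $\mathfrak g$ be a complex semisimple Lie algebra with roots $\Phi$, simple roots $\alpha_i$, Weyl group $W$, root lattice $Q$, weight lattice $P$, dominant weights $P^+$ and Weyl vector $\rho$. Write $\beta\le\mu$ if $\mu-\beta\in Q^+=\sum_i\mathbb N\alpha_i$.

Let $\theta$ be a maximally split involution of $\mathfrak g$. Thus $\theta$ preserves the Cartan subalgebra and induces an involution $\Theta$ of $P$, and every index $i$ is of one of two kinds:

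- *black*: $\Theta\alpha_i=\alpha_i$, and $\theta$ fixes the root vectors of $\pm\alpha_i$;
- *white*: $\Theta\alpha_i$ is a negative root.

Put $\tilde\beta=(\beta-\Theta\beta)/2$, and let $\mathfrak a\subset\mathbb Q\otimes P$ be the $(-1)$-eigenspace of $\Theta$. The nonzero $\tilde\alpha$, for $\alpha\in\Phi$, form the restricted root system $\Sigma\subset\mathfrak a$. It has Weyl group $W_\Theta$ and weight lattice $P(\Sigma)$. Set
$$\Lambda=2P(\Sigma),\qquad \Lambda^+=\{\lambda\in\Lambda:(\lambda,\alpha_i)\ge0\text{ for all }i\}.$$

Let $\Bbbk$ be the algebraic closure of $\mathbb C(q)$, with fixed rational powers of $q$. Let $U$ be the simply connected quantized enveloping algebra over $\Bbbk$, which Letzter denotes by $\check U$. Its generators are $x_i$, $y_i$ and the group-like elements $\tau(\beta)$, $\beta\in P$. With $t_i=\tau(\alpha_i)$,
$$\Delta x_i=x_i\otimes1+t_i\otimes x_i,\qquad \Delta y_i=y_i\otimes t_i^{-1}+1\otimes y_i .$$
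We write $\Delta u=u_1\otimes u_2$, $S$ for the antipode, $\epsilon$ for the counit, and $A_+=A\cap\ker\epsilon$. The subalgebra $U^{\ge}$ is generated by $\tau(P)$ and the $x_i$, and $U^{\le}$ by $\tau(P)$ and the $y_i$. Finite-dimensional modules are of type 1. The simple module $L(\lambda)$ has highest weight vector $v_\lambda$ and dual $L(\lambda^*)$. A product of subspaces means the span of the products.

Let $F\subset U$ be the locally finite part for the right adjoint action $(\mathrm{ad}_ru)a=S(u_1)au_2$. Let $B\subset U$ be one of Letzter's left coideal subalgebras attached to $\theta$, standard or not. The properties of $B$ that we need are (B1)–(B3) in Section 2. Let $U^B$ be the space of $\mathrm{ad}_rB$-invariants, and let $\mathcal L:F\to U^B$ be the projection along $(\mathrm{ad}_rB_+)F$.

Adjoin $\tau(\frac12P)$ to $U$, and put $\check{\mathcal A}=\tau(\tilde P)$ and $\mathcal A=\tau(\Lambda)$. Let $\hat B$ be generated by $B$ and the elements $\tau(\beta-\tilde\beta)$, $\beta\in P$. This is Letzter's $B\check T_\Theta$. The *Harish-Chandra map* $\mathcal P_B:U\to\Bbbk[\check{\mathcal A}]$ is the projection given by the quantum Iwasawa decomposition
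$$U\subseteq(\hat B_+U+N^+_+\check{\mathcal A})\oplus\Bbbk[\check{\mathcal A}], \tag{1}$$
where $N_+^+$ is a certain subspace of $\sum_iUx_i$. We use (1) only as the definition of $\mathcal P_B$.

The dotted action of $W_\Theta$ on the algebra $\Bbbk[\mathcal A]$ is
$$w.\bigl(q^{(\rho,\beta)}\tau(\beta)\bigr)=q^{(\rho,w\beta)}\tau(w\beta).$$
Let $\mathcal H$ be its ring of invariants.

**Theorem (Letzter).**

**(A)** *The map $\mathcal P_B$ restricts to an algebra homomorphism from $U^B$ onto $\mathcal H$, with kernel $U^B\cap\hat B_+U$.*

**(B)** *For every $\mu\in\Lambda^+$ there is $a_\mu\in F$ with $a_\mu-\tau(\mu)\in U\hat B_+$. For any such choice, the elements $\mathcal P_B(\mathcal L(a_\mu))$ form a basis of $\mathcal H$, and*
$$\mathcal P_B(\mathcal L(a_\mu))\in\Bbbk^\times\tau(\mu)+\sum_{\beta<\mu}\Bbbk\,\tau(\beta).$$

Part (A) is Theorem A of [II], together with the description of the kernel. Part (B) is Theorem B of [II], in the precise form given in its Theorem 4.1. Corollary 4.2 of [II] also recalls from [I] for which types the centre alone maps onto $\mathcal H$. That is a separate theorem, which we neither use nor reprove.

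### Previous work

The only proof I know of is Letzter's [I, II], published in the memoir [M]. Recent work still quotes the result from there [Sc, Lemma 3.5], or quotes it at second hand [H].

Part I proves (A) outside types EIII, EIV, EVII and EIX. It uses radial components, a filtration of $U$, a type-by-type comparison of weight lattices, and a combinatorial argument for the pairs related to type AII. Part II proves (B), and with it the rest of (A), in four cases. These require an induction along subpairs of type AII, explicit computations in type DI, and a separate invariance argument for EIX. Part II also uses the Weyl group invariance of zonal spherical functions from [L2].

### What is new

The proof below treats all symmetric pairs at once, irreducible or not. It uses no classification, radial components or K-matrices, and it does not assume that spherical functions are Weyl group invariant. No lemma of [I] or [II] is used.

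The case analysis in [II] has a simple source. If $\mu=\nu-\Theta\nu$ with $\nu\in P^+$, one can take $a_\mu=\tau(2\nu)$. A general $\mu\in\Lambda^+$ is only a difference of two such weights, and one cannot divide in $F$.

We place $\tau(\mu)$ in a finite-dimensional coideal $E_\mu\subset U$ satisfying
$$1\in E_{\mu^*}E_\mu .$$
This relation replaces division by $\tau(\mu)$. One application of it produces all the $a_\mu$. A second shows that the $\mathcal L(a_\mu)$ span $U^B$ modulo the kernel. Weyl group invariance then follows from a dimension count. The proof also gives a closed formula, (9) below, for the basis in (B).

L-operators go back to [RTF] and have been used for quantum symmetric spaces in, for example, [N, KS, DM]. The highest weight computation in Step 3 is in the spirit of Etingof and Kirillov [EK]. The idea of averaging lifts of $\tau(\mu)$ is Letzter's.

## 2. Standard inputs

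We use four standard facts about $U$.

**(U1)** Finite-dimensional modules are semisimple, and they separate the elements of $U$ [Ja, Chapter 5; Jo, §7.1].

**(U2)** $F$ is a subalgebra, and $F=\sum_{\nu\in P^+}(\mathrm{ad}_rU)\tau(2\nu)$. See [JL, Theorem 4.10], and [KS, §1.3] for the right-handed form.

**(U3)** For each $\nu\in P^+$ there is a central element $z_\nu\in U$ which acts on every $L(\lambda)$ by the scalar $\sum_\beta\dim L(\nu)_\beta\,q^{2(\lambda+\rho,\beta)}$ [Jo, §7.1; Ba].

**(U4)** Tensor products of finite-dimensional modules carry the universal R-matrix
$$\mathbf R=\Bigl(\sum_{\gamma\in Q^+}\mathbf R_\gamma\Bigr)q^{(\mathrm{wt},\mathrm{wt})},\qquad \mathbf R_0=1\otimes1,\qquad \mathbf R_\gamma\in U^{\le}_{-\gamma}\otimes U^{\ge}_{\gamma}.$$
It satisfies
$$\mathbf R\,\Delta(u)=\Delta^{\rm op}(u)\,\mathbf R,\qquad(\Delta\otimes1)\mathbf R=\mathbf R_{13}\mathbf R_{23},\qquad(1\otimes\Delta)\mathbf R=\mathbf R_{13}\mathbf R_{12}.$$
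See [Ja, Chapter 7]. In the notation of [DM, §1.1], which has the same coproduct, $\mathbf R=\mathscr R_{21}^{-1}$.

We use three facts about $B$. All three predate [I, II] and are used there too.

**(B1)** $B$ is a subalgebra with $\Delta B\subset U\otimes B$. It contains $\tau(Q^\Theta)$, the $x_i$ and $y_i$ for black $i$, and an element of $y_it_i+U^{\ge}$ for each white $i$. It is stable under a conjugate-linear involutive antiautomorphism $\kappa$ of $U$ which fixes every $\tau(\beta)$ and interchanges the lines $\Bbbk x_i$ and $\Bbbk y_it_i$ [L2, §2 and Theorem 3.1].

**(B2)** Finite-dimensional $U$-modules are semisimple over $B$ [L1, Theorem 7.6; L2, Theorem 3.1].

**(B3)** For $\lambda\in P^+$, the space $L(\lambda)^B$ has dimension $1$ if $\lambda\in\Lambda^+$, and is zero otherwise [L2, Theorem 3.4]. This is the quantum Cartan–Helgason theorem.

*Remark on parameters.* Letzter's nonstandard subalgebras depend on a parameter $s$ or $d$. The unitarity proof of (B2) covers real $s$, positive $d$, and all conjugates under torus automorphisms. Read literally, the family in [I] also admits negative $d$, where (B2) can fail. For example, take $\mathfrak{sl}_3$ and $d=-q$. The generators $y_1t_1+d\,t_2^{-1}x_2t_1$ and $y_2t_2+t_1^{-1}x_1t_2$ then act nontrivially on the vector representation, but by zero on its composition factors over $B$.

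Such degenerate values must also be excluded in [II], which uses the semisimplicity of $F$ over $B$ even to define $\mathcal L$. That semisimplicity implies (B2). Indeed, $F$ contains a copy of $V\otimes V^*$ for each simple $V$, and an extension that splits after tensoring with $V^*$ already splits. So our proof covers every parameter that the original one covers.

## 3. Preliminaries

Put
$$\delta=\rho-\Theta\rho,\qquad \Gamma=(1-\Theta)P^+.$$
The number $(\delta,\alpha_i)=(\rho,\alpha_i-\Theta\alpha_i)$ is zero for black $i$ and positive for white $i$. Also $\Theta\delta=-\delta$. Hence the $\Theta$-fixed roots form the root system $\Phi_\bullet$ spanned by the black simple roots, and $-\Theta$ permutes the other positive roots. In particular, $\rho-\tilde\rho$ is the Weyl vector of $\Phi_\bullet$.

The first lemma is classical. We include a proof to show that it needs no case analysis.

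**Lemma 1.**

(a) *$\Lambda=(1-\Theta)P$.*

(b) *$2\Lambda^+\subset\Gamma\subset\Lambda^+$. If $\beta\in\Lambda$, then $n\delta+\beta\in\Gamma$ for all large $n$. Moreover, $n_0\delta+\Lambda^+\subset\Gamma$ for some $n_0\ge0$.*

(c) *Every element of $W_\Theta$ is the restriction of an element of $W$ which commutes with $\Theta$ and fixes $\rho-\tilde\rho$.*

*Proof.* Let $\alpha\in\Phi\setminus\Phi_\bullet$. Then $\alpha+\Theta\alpha$ is not a root. Otherwise it would lie in $\Phi_\bullet$, so $\theta$ would fix its root vector $[e_\alpha,\theta e_\alpha]$, whereas $\theta$ negates this vector. Since $\alpha$ and $\Theta\alpha$ have the same length, there are three possibilities:

| | $\tilde\alpha^\vee$ | lift of $s_{\tilde\alpha}$ to $W$ |
|---|---|---|
| $\Theta\alpha=-\alpha$ | $\alpha^\vee$ | $s_\alpha$ |
| $(\alpha^\vee,\Theta\alpha)=0$ | $\alpha^\vee-\Theta\alpha^\vee$ | $s_\alpha s_{\Theta\alpha}$ |
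| $(\alpha^\vee,\Theta\alpha)=1$ | $2(\alpha^\vee-\Theta\alpha^\vee)$ | $s_{\alpha-\Theta\alpha}$ |

(a) The lattices in $\mathfrak a$ dual to $P(\Sigma)$ and to $\tilde P$ are $\mathbb Z\Sigma^\vee$ and $\mathbb Z\Phi^\vee\cap\mathfrak a$. By the table, the first is contained in the second.

Conversely, let $h\in\mathbb Z\Phi^\vee\cap\mathfrak a$ be shortest in its class modulo $\mathbb Z\Sigma^\vee$. Comparing $h$ with $h\pm\tilde\alpha^\vee$ gives $|(h,\alpha)|=|(h,\tilde\alpha)|\le1$ for all $\alpha\in\Phi$. Suppose $h\ne0$, and write $h=\beta_1^\vee+\dots+\beta_m^\vee$ with $\beta_j\in\Phi$ and $m$ minimal. No two summands have negative inner product, since their sum would then be a coroot or zero. So $(h,\beta_1)\ge2$, a contradiction.

(b) By (a), $\Lambda^+\subset P^+$, and $2\lambda=(1-\Theta)\lambda$ for $\lambda\in\Lambda^+$. For $\nu\in P^+$ we have $(\nu-\Theta\nu,\alpha_i)=(\nu,\alpha_i-\Theta\alpha_i)\ge0$. This gives the two inclusions. If $\beta=(1-\Theta)\nu$ with $\nu\in P$, then $n\rho+\nu\in P^+$ for large $n$, so $n\delta+\beta\in\Gamma$. The last claim follows because $\Lambda^+$ is a finite union of translates of $2\Lambda^+$.

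(c) The lifts in the table commute with $\Theta$, so they permute $\Phi_\bullet$. The Weyl group of $\Phi_\bullet$ commutes with $\Theta$ and acts trivially on $\mathfrak a$. Multiplying by an element of that group, we may make each lift preserve the positive roots of $\Phi_\bullet$. ∎

It is convenient to work with $C=S(B)$, which satisfies $\Delta C\subset C\otimes U$. Put $x_i'=t_i^{-1}x_i=-S(x_i)$. Applying $S$ and $S\kappa$ to the elements in (B1) gives
$$C\cap(y_i+U^{\ge})\ne\emptyset,\qquad C\cap(x_i'+U^{\le})\neq\emptyset\qquad\text{for all }i. \tag{2}$$
Moreover $\tau(Q^\Theta)\subset C$, and $y_i,x_i'\in C$ for black $i$.

The $C$-submodules of a finite-dimensional $U$-module $V$ are the annihilators of the $B$-submodules of $V^*$. So $V$ is semisimple over $C$ as well.

**Lemma 2.**

(a) *$X^B=X^C$ for every $U$-module $X$.*

(b) *$L(\lambda)=Bv_\lambda=Cv_\lambda$.*

(c) *A nonzero invariant vector of $L(\lambda)$ has a nonzero component of weight $\lambda$.*

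*Proof.* (a) This is a form of Koppinen's lemma [Ko]. If $\xi\in X^B$ and $b\in B$, then $S(b)\xi=S(b_1)b_2\xi=\epsilon(b)\xi$. If $\xi\in X^C$ and $c\in C$, then $S^{-1}(c)\xi=S^{-1}(c_2)c_1\xi=\epsilon(c)\xi$.

(b) By (2), $y_iv\in Cv+U^{\ge}v$ for every weight vector $v$. Induction on the height of $\lambda-\beta$ shows that $L(\lambda)_\beta\subset Cv_\lambda$. The same argument applies to $B$, by (B1).

(c) Let $\xi_\beta$ be a nonzero weight component of an invariant vector $\xi$, with $\beta$ maximal. Take $c\in C\cap(x_i'+U^{\le})$. The component of weight $\beta+\alpha_i$ in the equation $c\xi=\epsilon(c)\xi$ reads $x_i'\xi_\beta=0$. This holds for all $i$, so $\beta=\lambda$. ∎

Call a functional $\zeta$ *$C$-invariant* if $\zeta(cv)=\epsilon(c)\zeta(v)$ for all $c\in C$. By (B3) and semisimplicity, $L(\lambda)$ has a nonzero $C$-invariant functional exactly when $\lambda\in\Lambda^+$. It is then unique up to a scalar and is nonzero on $L(\lambda)^C$. By Lemma 2(b) it is also nonzero on $v_\lambda$. We normalize this functional $\zeta_\lambda$ and the invariant vector $\xi_\lambda$ by
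$$\zeta_\lambda(v_\lambda)=\zeta_\lambda(\xi_\lambda)=1.$$

Invariant vectors and functionals, for $B$ or for $C$, are fixed by $\tau(Q^\Theta)$. So they are supported on weights in $\mathfrak a$, and are fixed by every $\tau(\beta)$ with $\Theta\beta=\beta$.

Turn $\mathrm{ad}_r$ into a left action by setting
$$u\triangleright a=(\mathrm{ad}_rS^{-1}u)a=u_2aS^{-1}(u_1).$$
Then $U^B$ is the space of $C$-invariants for $\triangleright$, and
$$ua=(u_2\triangleright a)\,u_1. \tag{3}$$
In particular, for any invariant vector $\xi$ in any $U$-module,
$$c\,a\,\xi=(c\triangleright a)\,\xi\qquad(c\in C,\ a\in U). \tag{4}$$

For $p=\sum p_\beta\tau(\beta)\in\Bbbk[\check{\mathcal A}]$, put $p(\lambda)=\sum p_\beta q^{(\beta,\lambda)}$. Since $\Lambda^+$ spans $\mathfrak a$, linear independence of characters shows that $p$ is determined by its values on $\Lambda^+$.

The facts in the next lemma are due to Letzter. We give short direct proofs.

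**Lemma 3.** *The space $U^B$ is the centralizer of $B$, and $U^B\subset F$. For $u\in U^B$ and $\lambda\in\Lambda^+$,*
$$u\,\xi_\lambda=\mathcal P_B(u)(\lambda)\,\xi_\lambda. \tag{5}$$
*In particular, $\mathcal P_B$ is an algebra homomorphism on $U^B$.*

*Proof.* If $u$ commutes with $B$, then $S(b_1)ub_2=\epsilon(b)u$ for $b\in B$. Conversely, if $u\in U^B$, then $ub=b_1\,(\mathrm{ad}_rb_2)(u)=bu$.

Let $u\in U^B$. Let $J$ be the intersection of the annihilators of the $L(\lambda)$, where $\lambda$ runs over the finitely many dominant weights occurring in $u$. This ideal has finite codimension.

For a finite-dimensional module $V$, the map $U\to\operatorname{End}V$ is equivariant for $\triangleright$. Decompose $\operatorname{End}V$ into simple modules. By Lemma 2(c), the image of $u$ has a nonzero component in a summand $L(\lambda)$ only if the weight $\lambda$ occurs in $u$. Thus $J\triangleright u$ acts by zero on every $V$. By (U1), $J\triangleright u=0$, so $u\in F$.

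Since $u$ commutes with $B$, we have $u\xi_\lambda=r\xi_\lambda$ for a scalar $r$. Let $f$ be the unique $B$-invariant functional on $L(\lambda)$ with $f(\xi_\lambda)=1$. Then $f\circ u=rf$. On the other hand, (1) gives $f(uv_\lambda)=\mathcal P_B(u)(\lambda)f(v_\lambda)$, and $f(v_\lambda)\ne0$ by Lemma 2(b). This proves (5). ∎

## 4. The spaces $E_\mu$

Let $V$ be a finite-dimensional module, $v\in V$ and $f\in V^*$. The associated L-operator is
$$\ell(f,v)=(1\otimes f)\,\mathbf R\,(1\otimes v)\in U.$$
Only finitely many $\mathbf R_\gamma$ contribute, and $\ell(f,v)$ depends only on the matrix coefficient $u\mapsto f(uv)$. If $v$ has weight $\beta$, then
$$\ell(f,v)\in f(v)\tau(\beta)+\sum_{\gamma>0}U^{\le}_{-\gamma}. \tag{6}$$
If in addition all the $x_i$ kill $v$, then $\ell(f,v)=f(v)\tau(\beta)$.

By (U1), the three relations in (U4) give the following identities in $U$, where $(e_j)$ and $(e_j^*)$ are dual bases of $V$ and $V^*$:
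$$\ell(f,u_2v)\,u_1=u_2\,\ell(f\circ u_1,v), \tag{R1}$$
$$\Delta\,\ell(f,v)=\sum_j\ell(f,e_j)\otimes\ell(e_j^*,v), \tag{R2}$$
$$\ell(f\otimes f',v\otimes v')=\ell(f',v')\,\ell(f,v). \tag{R3}$$

For $\mu\in\Lambda^+$, define
$$\ell_\mu(v)=\ell(\zeta_\mu,v),\qquad E_\mu=\ell_\mu(L(\mu))\subset U.$$
Note that $\tau(\mu)=\ell_\mu(v_\mu)\in E_\mu$.

**Proposition 4.** *Let $\lambda,\mu\in\Lambda^+$.*

(a) *If $\xi$ is an invariant vector in any $U$-module, then $v\mapsto\ell_\mu(v)\xi$ is $C$-linear. Hence $E_\mu\xi=C\tau(\mu)\xi$.*

(b) *$E_\mu F\subset FE_\mu$.*

(c) *$E_\mu E_\lambda\subset\sum_\beta E_{\mu+\beta}$, where $\beta$ runs over the weights of $L(\lambda)$ with $\mu+\beta\in\Lambda^+$.*

(d) *$\mu^*\in\Lambda^+$ and $1\in E_{\mu^*}E_\mu$.*

*Proof.* (a) For $c\in C$ we have $c_1\in C$, so (R1) gives
$$\ell(\zeta_\mu,cv)\,\xi=\ell(\zeta_\mu,c_2v)\,c_1\xi=c_2\,\ell(\zeta_\mu\circ c_1,v)\,\xi=c\,\ell(\zeta_\mu,v)\,\xi .$$
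The second claim follows from $L(\mu)=Cv_\mu$.

(b) By (R2), $\Delta E_\mu\subset E_\mu\otimes U$. Apply (3).

(c) Since $\Delta C\subset C\otimes U$, the functional $\zeta_\lambda\otimes\zeta_\mu$ is $C$-invariant. Every simple summand of $L(\lambda)\otimes L(\mu)$ has the form $L(\mu+\beta)$, with $\beta$ a weight of $L(\lambda)$. On this summand the functional is a multiple of $\zeta_{\mu+\beta}$ if $\mu+\beta\in\Lambda^+$, and is zero otherwise. Apply (R3).

(d) Let $w\in L(\mu)\otimes L(\mu^*)$ be a nonzero $U$-invariant tensor. It is nondegenerate, and the map $\zeta_\mu\otimes1$ is $C$-linear. So $w'=(\zeta_\mu\otimes1)w$ is a nonzero invariant vector of $L(\mu^*)$. Therefore $\mu^*\in\Lambda^+$ and $\zeta_{\mu^*}(w')\ne0$. By (R3), $E_{\mu^*}E_\mu$ contains
$$\ell(\zeta_\mu\otimes\zeta_{\mu^*},w)=\zeta_{\mu^*}(w')\cdot1.\qquad∎$$

## 5. Proof of the theorem

Consider the left ideal
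$$I=UB_++\sum_{\beta\in P^\Theta}U(\tau(\beta)-1)\ \subset\ U\hat B_+ .$$
It kills every $\xi_\lambda$. Let $\mathbf 1\in U/I$ be the class of $1$. This is an invariant vector. By (4), the map $a\mapsto a\mathbf 1$ is $C$-linear, so $F\mathbf 1$ is a semisimple $C$-submodule of $U/I$. Put
$$N=\sum_{\mu\in\Lambda^+}E_\mu\mathbf 1=\sum_{\mu\in\Lambda^+}C\tau(\mu)\mathbf 1 .$$
The first two steps prove
$$U^B\mathbf 1\subset N\subset F\mathbf 1 .$$

### Step 1. $N\subset F\mathbf 1$.

First let $\mu=\nu-\Theta\nu\in\Gamma$, with $\nu\in P^+$. Then $\tau(\mu)\mathbf 1=\tau(2\nu)\mathbf 1\in F\mathbf 1$. By Proposition 4(a), $E_\mu\mathbf 1\subset F\mathbf 1$. By Proposition 4(b), $E_\mu F\mathbf 1\subset FE_\mu\mathbf 1\subset F\mathbf 1$. Thus $E_\mu$ preserves $F\mathbf 1$ for every $\mu\in\Gamma$.

Now let $\lambda\in\Lambda^+$ be arbitrary. By Lemma 1(b), we can choose $\mu=2n\delta$ so that $\mu+\beta\in\Gamma$ for every weight $\beta\in\Lambda$ of $L(\lambda)$. Also $\mu^*\in2\Lambda^+\subset\Gamma$. Parts (d) and (c) of Proposition 4 give
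$$E_\lambda\mathbf 1\subset E_{\mu^*}E_\mu E_\lambda\mathbf 1\subset\sum_\beta E_{\mu^*}E_{\mu+\beta}\mathbf 1\subset F\mathbf 1 .$$

In particular, for every $\mu\in\Lambda^+$ we may fix $a_\mu\in F$ with $a_\mu-\tau(\mu)\in I$. This is the existence statement in (B).

### Step 2. $U^B\mathbf 1\subset N$.

Let $D$ be the subalgebra $\{a\in U:aN\subset N\}$. It contains $C$. By Proposition 4(c) it contains every $E_\mu$, and hence the element $k=\tau(\delta)$.

It also contains $\tau(\beta)$ for $\beta\in P^\Theta$. Indeed, choose $m\ge1$ with $m\beta\in Q^\Theta$. Conjugation by $\tau(m\beta)$ preserves $C$, and it is diagonalizable with the same eigenspaces as conjugation by $\tau(\beta)$. So $\tau(\beta)$ normalizes $C$. As it fixes each $\tau(\mu)\mathbf 1$, it preserves $N$. Consequently
$$\tau(2\nu)=\tau(\nu-\Theta\nu)\,\tau(\nu+\Theta\nu)\in D\qquad(\nu\in P^+).$$

Let $D'$ be the span of the weight vectors $a\in U$ such that $k^na\in D$ for some $n\ge0$. This is a subalgebra, because weight vectors commute with $k$ up to scalars.

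We claim that $y_i,x_i'\in D'$. For black $i$ they lie in $C$. For white $i$, take $c\in C\cap(y_i+U^{\ge})$. The diagonalizable operator $a\mapsto k^{-1}ak$ multiplies $y_i$ by $q^{(\delta,\alpha_i)}$, a positive power of $q$. Its eigenvalues on $U^{\ge}$ are nonpositive powers of $q$. So some polynomial in this operator sends $c$ to $y_i$, say
$$y_i=\sum_{j=0}^ng_j\,k^{-j}ck^j,\qquad g_j\in\Bbbk .$$
Hence $k^ny_i\in D$. The same argument applies to $x_i'$, by (2).

The formulas
$$(\mathrm{ad}_ry_i)a=ay_i-y_i(t_iat_i^{-1}),\qquad(\mathrm{ad}_rx_i)a=(t_i^{-1}at_i)x_i'-x_i'a$$
now show that $D'$ is stable under $\mathrm{ad}_rU$. By (U2), $F\subset D'$.

Let $u\in U^B$. The vector $\xi=u\mathbf 1$ is invariant. Since $u\in F\subset D'$, we have $\tau(\mu)\xi\in N$ for some $\mu=n\delta$. Parts (d) and (a) of Proposition 4 give
$$\xi\in E_{\mu^*}E_\mu\xi=E_{\mu^*}C\,\tau(\mu)\xi\subset N .$$

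### Step 3. The basis and the kernel.

Every semisimple $C$-module $Y$ has a projection onto $Y^C$ along $C_+Y$, and these projections commute with $C$-linear maps. On $F$ the projection is $\mathcal L$. On $L(\mu)$ it is $v\mapsto\zeta_\mu(v)\xi_\mu$.

Put $u_\mu=\mathcal L(a_\mu)$. Projecting the equality $a_\mu\mathbf 1=\ell_\mu(v_\mu)\mathbf 1$ gives
$$u_\mu\mathbf 1=\ell_\mu(\xi_\mu)\mathbf 1. \tag{7}$$
Since $N$ is a quotient of the $C$-module $\bigoplus_{\mu\in\Lambda^+}L(\mu)$, the vectors (7) span $N^C$. By Step 2,
$$U^B=\sum_{\mu\in\Lambda^+}\Bbbk\,u_\mu+(U^B\cap I). \tag{8}$$

Write $\xi_\mu=\sum_\beta\xi_{\mu,\beta}$ as a sum of weight vectors. The weights that occur lie in $P\cap\mathfrak a\subset\tilde P$. By (5) and (7),
$$\ell_\mu(\xi_\mu)\,\xi_\lambda=\mathcal P_B(u_\mu)(\lambda)\,\xi_\lambda\qquad(\lambda\in\Lambda^+).$$
Compare the components of weight $\lambda$, using (6) and Lemma 2(c). The result is
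$$\mathcal P_B(u_\mu)=m_\mu:=\sum_\beta\zeta_\mu(\xi_{\mu,\beta})\,\tau(\beta). \tag{9}$$

The coefficient of $\tau(\mu)$ in $m_\mu$ is nonzero, by Lemma 2(c) and $\zeta_\mu(v_\mu)=1$. All other exponents satisfy $\beta<\mu$. So the $m_\mu$ are linearly independent. By (5), $\mathcal P_B$ vanishes on $U^B\cap I$. Hence (8) shows that:

- the $m_\mu$ form a basis of the image $\mathcal J=\mathcal P_B(U^B)$;
- the kernel of $\mathcal P_B$ on $U^B$ is $K=U^B\cap I$.

To put the kernel in the stated form, note that $\kappa$ preserves the centralizer $U^B$ and maps $I$ into $\hat B_+U$. Together with (1), this gives
$$\kappa(K)\subset U^B\cap\hat B_+U\subset K.$$
Since $\kappa^2=1$, both inclusions are equalities.

Finally, for $a\in F$, projecting $a\xi_\lambda$ onto the invariants and using (4) and (5) gives
$$\mathcal P_B(\mathcal L(a))(\lambda)=\zeta_\lambda(a\xi_\lambda). \tag{10}$$
As $U\hat B_+$ kills $\xi_\lambda$, every choice of $a_\mu$ allowed in (B) gives the same element $m_\mu$.

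### Step 4. $\mathcal J=\mathcal H$.

Give $\tau(\beta)$ the degree $(\rho,\beta)$. For a subspace $Y\subset\Bbbk[\check{\mathcal A}]$, let $Y_n$ consist of the elements all of whose terms have degree at most $n$. Say that $p$ has *leading exponent* $\mu$ if its part of highest degree is a nonzero multiple of $\tau(\mu)$. Put
$$d(n)=\#\{\mu\in\Lambda^+:(\rho,\mu)\le n\}.$$
This function is positive for $n\ge0$ and grows at most polynomially.

The basis $(m_\mu)$ of $\mathcal J$ has exactly one element with each leading exponent $\mu\in\Lambda^+$. So does the basis of $\mathcal H$ formed by the orbit sums $\sum_{\beta\in W_\Theta\mu}q^{(\rho,\beta)}\tau(\beta)$. Therefore
$$\dim\mathcal J_n=d(n)=\dim\mathcal H_n,$$
and it suffices to prove $\mathcal J\subset\mathcal H$.

By (U3) and (5),
$$\mathcal P_B(z_\nu)=\sum_\beta\dim L(\nu)_\beta\;q^{2(\rho-\tilde\rho,\beta)}\;q^{(\rho,2\tilde\beta)}\tau(2\tilde\beta).$$
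This lies in $\mathcal H$ by Lemma 1(a) and (c). The term indexed by $\beta$ has degree $(\delta,\beta)$, which is maximal exactly when $\tilde\beta=\tilde\nu$. A nonempty sum of powers of $q$ is nonzero, so $\mathcal P_B(z_\nu)$ has leading exponent $\nu-\Theta\nu$.

Thus $Z=\mathcal J\cap\mathcal H$ contains elements with every leading exponent in $\Gamma$, and $\Gamma\supset n_0\delta+\Lambda^+$. With $e_0=n_0(\rho,\delta)$, it follows that
$$\dim Z_n\ge d(n-e_0).$$

Let $0\neq p\in\mathcal J_e$, where $e>0$. Both $pZ_n$ and $Z_n$ lie in $\mathcal J_{n+e}$. If they met only in zero for every $n$, we would have $d(n+e)\ge2\,d(n-e_0)$ for every $n$. This contradicts polynomial growth. Hence $pz=z'$ for some nonzero $z,z'\in\mathcal H$.

The ring $\Bbbk[\check{\mathcal A}]$ is a domain graded by $\tilde P/\Lambda$, and $z,z'$ lie in its identity component $\Bbbk[\mathcal A]$. So $p\in\Bbbk[\mathcal A]$. For $w\in W_\Theta$ we then have $(w.p)z=z'=pz$, so $w.p=p$. Therefore $\mathcal J=\mathcal H$.

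Together with Lemma 3 and Steps 1 and 3, this proves (A) and (B). ∎

**Remark.** Formula (9) says that $m_\mu(\lambda)=\zeta_\mu(\tau(\lambda)\xi_\mu)$. So Letzter's basis consists of the normalized zonal spherical functions themselves, and Step 4 reproves their dotted Weyl group invariance. Comparing with (10) gives
$$m_\mu(\lambda)=m_\lambda(\mu)\qquad(\lambda,\mu\in\Lambda^+).$$
This is the evaluation symmetry familiar from Macdonald theory. Here it is obtained without identifying the spherical functions with Macdonald–Koornwinder polynomials.
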